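# A Proof of Supersolidity for Hard-Core Bosons on Arrays of Polyhedral Meshes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mean-field theory predicts supersolid "phases" for hard-core bosons on the pentakis dodecahedron, although a finite system cannot break any symmetry. We turn this prediction into a theorem about an infinite system. After solving the decoupling approximation in closed form on the particle-hole symmetric line, we arrange copies of an arbitrary mesh in a cubic array, with hopping $J$ and repulsion close to $2J$ between corresponding nodes. At zero temperature the approximation becomes exact as $J\to\infty$, up to one mesh-independent scale factor. For large finite $J$, at zero or low temperature, we then prove that every pure phase has both a Bose-Einstein condensate and a spontaneous density wave. On the pentakis dodecahedron with $V_2/V_1=2/3$ this holds whenever $(\sqrt{21}-3)/12<t/V_1<(\sqrt{19}-1)/12$. The same conclusion holds on lattices whose sites are all equivalent.

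## 1. Introduction

Whether one species of particles can form a crystal and a condensate at once is an old question of many-body theory. For the quantum lattice gas it has a positive answer in mean-field theory [1], and Monte Carlo simulations support this answer on the triangular lattice [2].

Proofs are harder to come by. Chester's argument [3] starts from a chosen wave function rather than from a two-body Hamiltonian. Condensation does coexist rigorously with a modulated density in a staggered potential [4] and, in magnetic language, on bipartite lattices with unequal sublattices [5]. In both cases the modulation has the period of the Hamiltonian.

Polyhedral meshes offer another setting [6]. De Gregorio and Prestipino [7] studied hard-core bosons on the pentakis dodecahedron (PD) in the decoupling approximation (DA). They found several supersolids and proposed semiregular meshes as a route to supersolidity. The DA is uncontrolled, however, and exact diagonalization, carried out for up to 14 sites [6,8], shows no sharp phases.

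In this paper we give a short-range model in which the DA for a mesh is controlled, and we deduce that the model is a supersolid. Both the gauge symmetry and the translation symmetry are broken spontaneously. We know of no earlier proof of this for a single species of hard-core bosons with short-range hopping and two-body repulsion.

Treating weak couplings between large subsystems by mean-field theory is an idea of Scalapino, Imry, and Pincus [9]. Reflection positivity has justified mean-field or classical predictions in high dimension and at large spin [10]. Here both dimension and spin are fixed. Our main inputs are Gaussian domination [11] and Néel order in the Heisenberg antiferromagnet [12–14]. We combine them with an estimate of the free-energy cost of a measurement, which applies to every pure phase.

Section 2 deals with a single mesh. In Sec. 3 we introduce the array, show that the DA becomes exact (Sec. 3.1), and prove supersolidity (Sec. 3.2). Section 4 discusses the scope of the results. Two fluctuation estimates are derived in the Appendices.

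## 2. Hard-core bosons on a single mesh

A mesh is a connected graph with $M$ nodes and edge set $E$. Its grand Hamiltonian is

$$
h=\sum_{ij\in E}\Big[-t_{ij}(a_i^\dagger a_j+a_j^\dagger a_i)+V_{ij}(n_i-\tfrac12)(n_j-\tfrac12)\Big]-\sum_iu_i(n_i-\tfrac12), \tag{1}
$$

with $n_i=0,1$ and $t_{ij}\ge0$.

The PD is a dodecahedron with a pyramid on each face. It has 12 apices (A) and 20 dodecahedral nodes (D). The model of Ref. [7] has $t_{ij}=t$, repulsion $V_1$ on the A–D edges, and repulsion $V_2=\gamma V_1$ on the D–D edges. Its chemical potential $\mu$ enters through $u_{\rm A}=\mu-5V_1/2$ and $u_{\rm D}=\mu-3(V_1+V_2)/2$. The quantum phase diagram is drawn there for $\gamma=2/3$, and its symmetry line $\mu=5V_1/2$ is the line $u=0$.

With $a^\dagger=S^1+iS^2$ and $n-\frac12=S^3$, we have $h=\Omega(\mathbf S)$, where

$$
\Omega(\mathbf s)=\sum_{ij\in E}\Big[-2t_{ij}\,\mathbf s_i^\perp\cdot\mathbf s_j^\perp+V_{ij}s_i^3s_j^3\Big]-\sum_iu_is_i^3,\qquad \mathbf s^\perp=(s^1,s^2). \tag{2}
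$$

At $T=0$ the DA minimizes the energy over product states [6], that is, it minimizes $\Omega$ over $|\mathbf s_i|\le1/2$. We write $\Omega_{\min}(m)$ for the minimum over $|\mathbf s_i|\le m$. Since $\Omega$ is affine in each vector, this minimum is attained with all $|\mathbf s_i|=m$.

For $u=0$, split $\Omega=\Omega^{\rm hop}+\Omega^{\rm int}$ into its hopping and interaction terms. Let $e$, $e_{\rm hop}$, and $e_{\rm int}$ be the minima of these three functions over $|\mathbf s_i|\le1$, and set

$$
\Delta=\frac{\min(e_{\rm hop},e_{\rm int})-e}{M}\ \ge0. \tag{3}
$$

Thus $\Delta>0$ means that the DA prefers coexisting orders to every pure superfluid and every pure solid.

### 2.1 Phases at zero hopping

The classical ground-state diagram of Ref. [7] was obtained by comparing a list of candidates. That list can be shown to suffice.

For a pentagon $P$, let $c_P$ be the occupancy of its apex, $k_P$ the number of its occupied corners, and $l_P$ the number of its sides with both ends occupied. Up to a constant,

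$$
h=\sum_P\Big[c_P(V_1k_P-\mu)+\tfrac12V_2l_P-\tfrac13\mu k_P\Big].
$$

At fixed $c_P$, the bracket is affine in $(k_P,l_P)$. The convex hull of the possible pairs has vertices $(0,0)$, $(2,0)$, $(3,1)$, and $(5,5)$. Each is realized on all twelve pentagons at once, respectively by the empty set, an inscribed cube, its complement, and the whole dodecahedron.

One of these four configurations, with the apices all empty or all filled, is therefore a ground state for any couplings. All eight appear in the list of Ref. [7].

### 2.2 Decoupling approximation without an ansatz

We now minimize $\Omega$ over 32 independent unit vectors, for $u=0$, $V_1=1$, $0\le\gamma\le1$, and $t>0$. Every edge belongs to two triangular faces, so

$$
\Omega=\frac12\sum_{\rm faces}w,\qquad w=\mathbf a\cdot\Gamma_1(\mathbf b+\mathbf c)+\mathbf b\cdot\Gamma_\gamma\mathbf c,\qquad\Gamma_\gamma={\rm diag}(-2t,-2t,\gamma).
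$$

Here $\mathbf a$ sits on the apex of the face, and $\mathbf b,\mathbf c$ on its two D nodes.

Write $\mathbf b,\mathbf c=\mathbf p\pm\mathbf q$, $r=|\mathbf p|$, and $p_3^2=r^2v$, with $v=0$ if $r=0$. Since $\mathbf q\perp\mathbf p$ and $|\mathbf q|^2=1-r^2$, we have $q_3^2\le(1-r^2)(1-v)$. Moreover, $|\Gamma_1\mathbf p|=rR$ with $R=\sqrt{4t^2+(1-4t^2)v}$. Hence

$$
w\ge g(r,v)\equiv(\gamma-2t)r^2-2rR+(\gamma+2t)v-\gamma. \tag{4}
$$

For $r=1$, equality holds precisely when $\mathbf a=-\Gamma_1\mathbf p/R$.

Suppose that $g$ attains its minimum on $[0,1]^2$ at some $r<1$. Since $\partial_rg<0$ at $r=0$, we must have $r>0$ and $R=(\gamma-2t)r$. In particular, $2t<\gamma\le1$. Expressed through $r$ and $R$, the function $g$ is a constant plus a quadratic form. At the supposed minimum this form equals

$$
\frac{(\gamma^2-1)R^2}{(1-4t^2)(\gamma-2t)}\le0 .
$$

Multiplying $(r,R)$ by $1/r$ gives the admissible point $(1,\gamma-2t)$. This does not raise $g$, and it lowers $g$ strictly if $\gamma<1$. We may therefore take $r=1$, and for $\gamma<1$ we must.

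The function $g(1,v)$ is convex, with derivative $\gamma+2t-(1-4t^2)/R$. Its unique minimum point $v_0$ is $1$ for $t\le t_-$ and $0$ for $t\ge t_+$, where

$$
t_-=\frac{\sqrt{5-4\gamma}-1}{4},\qquad t_+=\frac{\sqrt{\gamma^2+8}-\gamma}{8}. \tag{5}
$$

Write $R_0$ for the value of $R$ at $v_0$. For $t_-<t<t_+$,

$$
R_0=\frac{1-4t^2}{\gamma+2t},\qquad v_0=\frac{R_0^2-4t^2}{1-4t^2}\in(0,1).
$$

All faces are minimized simultaneously by

$$
\mathbf s_{\rm D}=\big(\sqrt{1-v_0}\;\hat{\mathbf e},\ \pm\sqrt{v_0}\big),\qquad
\mathbf s_{\rm A}=\frac1{R_0}\big(2t\sqrt{1-v_0}\;\hat{\mathbf e},\ \mp\sqrt{v_0}\big), \tag{6}
$$

where $\hat{\mathbf e}$ is any unit vector in the plane.

For $\gamma<1$ these are the only minimizers made of unit vectors, because adjacent D nodes must carry equal vectors. Nor can a minimizer contain a vector shorter than 1. If it did, we could move the other vectors to the unit sphere one by one at no cost. The short vector could then point anywhere, contradicting (6).

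The separate minima of the hopping and interaction parts of $w$ are $-6t=g(1,0)$ and $\gamma-2=g(1,1)$. We conclude that

$$
\Delta>0\iff t_-<t<t_+ . \tag{7}
$$

For $\gamma=2/3$, the endpoints are $t_-=(\sqrt{21}-3)/12\simeq0.132$ and $t_+=(\sqrt{19}-1)/12\simeq0.280$. The first agrees with the lobe boundaries of Ref. [7]. The second replaces the numerical estimate $0.278$ given there.

### 2.3 Other meshes

For a single triangle with equal couplings, $\Omega=w$ with $\gamma=1$. Thus $\Delta>0$ for all $V>4t>0$, in agreement with the known mean-field solution on the triangular lattice [15].

More generally, consider any mesh with uniform $t,V>0$ and coordination numbers $\nu_i$. Let $-\lambda$ be the lowest eigenvalue of the normalized adjacency matrix, whose entries are $(\nu_i\nu_j)^{-1/2}$ on edges. Let $-K$ be the minimum of $\sum_Ez_iz_j$ over $z_i=\pm1$. Then $e_{\rm hop}=-2t|E|$ and $e_{\rm int}=-VK$. Also $0<K\le\lambda|E|$, which is the usual eigenvalue bound on the maximum cut.

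Put $z_i=s_i^3$. From $\mathbf s_i^\perp\cdot\mathbf s_j^\perp\le1-(z_i^2+z_j^2)/2$ we get

$$
\Omega\ge-2t|E|+t\sum_i\nu_iz_i^2+V\sum_Ez_iz_j\ge-2t|E|+\Big(t-\frac{\lambda V}2\Big)\sum_i\nu_iz_i^2 . \tag{8}
$$

For unit vectors with a common azimuth, the first inequality is an equality up to $O(z^4)$. The second is an equality along the lowest mode. Hence $e<e_{\rm hop}$ exactly when $V>2t/\lambda$. There are two cases:

- If $K<\lambda|E|$, then $\Delta>0$ at least for $2/\lambda<V/t\le2|E|/K$.
- If $K=\lambda|E|$, then (8) gives $\Omega\ge-VK$ for $V\ge2t/\lambda$. Thus $\Delta=0$ for all $V$.

**A range of $V/t$ with $\Delta>0$ therefore exists if and only if $K<\lambda|E|$.** This holds for the icosahedron and the dodecahedron, where $\lambda=1/\sqrt5$ and $\lambda=\sqrt5/3$ are irrational. It fails for every bipartite mesh, including the semiregular rhombic dodecahedron.

## 3. Hard-core bosons on an array of meshes: thermodynamic limit

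On an isolated mesh with $u=0$, symmetry forces $\langle a_i\rangle=0$ and $\langle n_i\rangle=1/2$ in the Gibbs state. To obtain true phases, we place a copy of the mesh at each $x\in\mathbb Z^d$ and join corresponding nodes of adjacent copies:

$$
H_{\rm array}=\sum_xh_x+\sum_{\langle xy\rangle}\sum_i\Big[-J(a_{xi}^\dagger a_{yi}+a_{yi}^\dagger a_{xi})+W(n_{xi}-\tfrac12)(n_{yi}-\tfrac12)\Big]. \tag{9}
$$

In $h_x$ we replace $u_i$ by $(-1)^xu_i$, where $(-1)^x$ is the parity of the sum of the coordinates. The case of main interest is $u=0$. Then (9) is invariant under all translations of $\mathbb Z^d$. For the PD with $\gamma=2/3$, and for regular meshes with uniform couplings, the chemical potential is then the same on every site.

Define $\boldsymbol\sigma_{xi}=(S^1_{xi},S^2_{xi},(-1)^xS^3_{xi})$ and

$$
\varepsilon=\frac1{2J},\qquad\kappa=\frac W{2J},\qquad\tau=\frac{k_BT}{2J}.
$$

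Dividing (9) by $2J$ gives

$$
H=-\sum_i\sum_{\langle xy\rangle}\big(\sigma^1_{xi}\sigma^1_{yi}+\sigma^2_{xi}\sigma^2_{yi}+\kappa\,\sigma^3_{xi}\sigma^3_{yi}\big)+\varepsilon\sum_x\Omega(\boldsymbol\sigma_x). \tag{10}
$$

An *equilibrium state* is a state invariant under $(2\mathbb Z)^d$ that minimizes the free energy per mesh, or the energy if $\tau=0$. A *pure phase* is an ergodic equilibrium state. We use the following standard facts [16]:

- The minimum equals the infinite-volume limit of the free energy with periodic boundary conditions.
- Limits of periodic Gibbs states are equilibrium states.
- Every equilibrium state is a mixture of pure phases.
- In a pure phase, the variance of a block average tends to zero as the block grows.

For a cube $B$ of even side, let $\bar{\boldsymbol\sigma}_{Bi}=|B|^{-1}\sum_{x\in B}\boldsymbol\sigma_{xi}$. The order parameters of a pure phase $\omega$ are $\mathbf s_i=\omega(\bar{\boldsymbol\sigma}_{Bi})$. Thus $|\mathbf s_i^\perp|^2$ is the condensate density on node $i$, and $2s_i^3$ is the difference between its mean occupancies on even and odd meshes.

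We call the set of sites with a given $i$ a *layer*. The operators $(-1)^x\boldsymbol\sigma_{xi}$ obey the spin commutation rules. For $\varepsilon=0$ and $\kappa=1$, each layer is therefore a spin-1/2 Heisenberg antiferromagnet.

Fix a reference temperature $\tau_*$. Let $f(b)$ be the free energy per site of one such layer at $\tau_*$, with the added term $-b\sum_x\hat{\mathbf n}\cdot\boldsymbol\sigma_x$. The function $f$ is concave and does not depend on the unit vector $\hat{\mathbf n}$. The Néel magnetization is $m=-f'(0^+)$.

For $d\ge3$, the Néel long-range order parameter is bounded away from zero at all sufficiently low temperatures [11,12]. Its square root is a lower bound on $m$ [13]. Hence there are $m_0,\tau_1>0$ such that

$$
m\ge m_0\qquad\text{for }0\le\tau_*\le\tau_1. \tag{11}
$$

For $d=2$ and $\tau_*=0$, positivity of $m$ follows in the same way from the recent bootstrap proof of Néel order by Chadha *et al.* [14]. Only our supersolid statements for $d=2$ depend on that preprint.

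### 3.1 Exactness of the decoupling approximation

Put $\delta=|\kappa-1|+|\tau-\tau_*|$. We assume throughout that $0<\varepsilon\le1$ and $\delta,\tau_*\le1/2$. We also assume that either $d\ge3$, or $d=2$ and $\tau=\tau_*=0$.

The letter $C$ denotes constants that depend only on $d$, the largest coordination number, and an upper bound on the couplings in (1). They do not depend on $M$.

Let $\omega$ be a pure phase. Let $y_i\ge0$ be the amount by which the Heisenberg free energy per site of its restriction to layer $i$, evaluated at $\tau_*$, exceeds $f(0)$. Let $\bar h$ be the average of $\omega(h_x)$ over a period. Entropy is subadditive and is at most $\ln2$ per site. The free energy per mesh therefore obeys

$$
\mathcal F\ge Mf(0)+\sum_iy_i+\varepsilon\bar h-CM\delta .
$$

For an upper bound, choose a minimizer $(m\hat{\mathbf n}_i)$ of $\Omega$. Take as trial state the product over layers of the periodic Heisenberg Gibbs states at $\tau_*$ in the fields $b\hat{\mathbf n}_i$.

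In each factor, $\langle\boldsymbol\sigma_{xi}\rangle$ is parallel to $\hat{\mathbf n}_i$ by rotation symmetry. It is independent of $x$ because a unit translation, followed by a $\pi$ rotation about an axis normal to $\hat{\mathbf n}_i$, is also a symmetry. Its length tends to $-f'(b)$ in the infinite-volume limit, wherever this derivative exists. Letting $b\downarrow0$ through such points gives

$$
\mathcal F\le Mf(0)+\varepsilon\,\Omega_{\min}(m)+CM\delta .
$$

Comparing the two bounds, and using $|\bar h|,|\Omega_{\min}(m)|\le CM$, we obtain

$$
\bar h\le\Omega_{\min}(m)+CM\frac\delta\varepsilon,\qquad\frac1M\sum_iy_i\le C(\varepsilon+\delta). \tag{12}
$$

Next, use layer $i$ of $\omega$ as a trial state in a field along $\mathbf s_i$. This gives $f(b)\le f(0)+y_i-b|\mathbf s_i|$, and therefore

$$
|\mathbf s_i|\le m+\eta(y_i),\qquad\eta(y)\equiv\inf_{b>0}\frac{f(0)-f(b)+y}{b}-m. \tag{13}
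$$

The function $\eta$ is nonnegative, nondecreasing, and concave, and it tends to zero as $y\downarrow0$. It depends only on $d$ and $\tau_*$.

It remains to compare $\bar h$ with $\Omega(\mathbf s)$, which is the step that the DA takes for granted. Let $B$ be a cube of side $\ell=2^k\ge2$ with a corner at the origin. Appendix B shows that, for each component $\alpha$ and for $i\ne j$,

$$
\omega\big((\bar\sigma^\alpha_{Bi}-s_i^\alpha)^2\big)\le C\ell^{-1/2}, \tag{14}
$$

$$
\Big|\frac1{|B|}\sum_{x\in B}\omega(\sigma^\alpha_{xi}\sigma^\alpha_{xj})-\omega(\bar\sigma^\alpha_{Bi}\bar\sigma^\alpha_{Bj})\Big|\le C\ell\,(y_i+\tau_*)^{1/2}. \tag{15}
$$

By (14) and the Schwarz inequality, $\omega(\bar\sigma^\alpha_{Bi}\bar\sigma^\alpha_{Bj})$ differs from $s_i^\alpha s_j^\alpha$ by at most $C\ell^{-1/2}$. Summing over the edges, and using (12) with the concavity of the square root, we find

$$
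|\bar h-\Omega(\mathbf s)|\le CM\big[\ell\,(\varepsilon+\delta+\tau_*)^{1/2}+\ell^{-1/2}\big].
$$

We choose $\ell$ of order $(\varepsilon+\delta+\tau_*)^{-1/3}$. Together with (12), and with Jensen's inequality applied to (13), this proves the following result.

**Theorem 1.** *For any mesh, every pure phase of the array satisfies*

$$
\Omega(\mathbf s)\le\Omega_{\min}(m)+CM\Big[(\varepsilon+\delta+\tau_*)^{1/6}+\frac\delta\varepsilon\Big],\qquad
\frac1M\sum_i\big(|\mathbf s_i|-m\big)_+\le\eta\big(C(\varepsilon+\delta)\big). \tag{16}
$$

*In particular, take $T=0$, $W=2J$, and $J\to\infty$. Then every limit point of the order parameters minimizes $\Omega$ over $|\mathbf s_i|\le m$.*

For $m>0$, the substitution $\mathbf s\to2m\,\mathbf s$ turns this minimization into the DA for one mesh, with $u_i$ replaced by $u_i/2m$. In this limit, quantum fluctuations modify the DA functional only through the factor $2m$.

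### 3.2 Supersolid phases

Now let $u=0$ and $\Delta>0$, and assume $m\ge m_0$. Shorten to length $m$ each $\mathbf s_i$ that is longer, and call the result $\tilde{\mathbf s}$. By (16),

$$
\Omega(\tilde{\mathbf s})\le m^2e+M\theta,\qquad\theta=C\Big[(\varepsilon+\delta+\tau_*)^{1/6}+\frac\delta\varepsilon+\eta\big(C(\varepsilon+\delta)\big)\Big].
$$

We can make $\theta\le m_0^2\Delta/2$ by first taking $\tau_*$ and $\delta/\varepsilon$ small, and then taking $\varepsilon$ small. Since $\Omega^{\rm int}(\tilde{\mathbf s})\ge m^2e_{\rm int}$,

$$
\Omega^{\rm hop}(\tilde{\mathbf s})\le m^2(e-e_{\rm int})+M\theta\le-\tfrac12Mm_0^2\Delta .
$$

Exchanging the two terms gives the same bound for $\Omega^{\rm int}(\tilde{\mathbf s})$. On the other hand,

$$
|\Omega^{\rm hop}(\tilde{\mathbf s})|\le C\sum_i|\mathbf s_i^\perp|^2,\qquad|\Omega^{\rm int}(\tilde{\mathbf s})|\le C\sum_i(s_i^3)^2 .
$$

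We have thus arrived at our main result.

**Theorem 2.** *Let $d\ge3$, $u=0$, and $\Delta>0$. There are $c,\tau_0>0$, and for each $\tau_*\in[0,\tau_0]$ there is $\varepsilon_0>0$, with the following property. If $\varepsilon\le\varepsilon_0$ and $|\kappa-1|+|\tau-\tau_*|\le c\varepsilon$, then every pure phase satisfies*

$$
\frac1M\sum_i|\mathbf s_i^\perp|^2\ge c\qquad\text{and}\qquad\frac1M\sum_i(s_i^3)^2\ge c. \tag{17}
$$

*The constants depend on the mesh only through $\Delta$, its largest coordination number, and the bound on its couplings. Given Ref. [14], the same holds for $d=2$ at $\tau=\tau_*=0$.*

Both symmetries are broken within each pure phase, so the result does not describe a mixture of a solid and a superfluid. For $d\ge3$ it holds on an open set of $(J,W,T)$, and it includes temperatures proportional to $J$.

Averaging (17) over pure phases shows that every equilibrium state, including a limit of periodic Gibbs states, has both kinds of long-range order:

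$$
\lim_{B\uparrow\mathbb Z^d}\frac1{M|B|^2}\sum_i\sum_{x,y\in B}\langle a_{xi}^\dagger a_{yi}\rangle\ge c,
$$

$$
\lim_{B\uparrow\mathbb Z^d}\frac1{M|B|^2}\sum_i\sum_{x,y\in B}(-1)^{x-y}\big\langle(n_{xi}-\tfrac12)(n_{yi}-\tfrac12)\big\rangle\ge c .
$$

The condensate also responds to a uniform source, with a bound independent of $M$. To see this, add $-b\sum_{x,i}(\cos\varphi_i\,\sigma^1_{xi}+\sin\varphi_i\,\sigma^2_{xi})$ to $H$, where $b>0$ and the $\varphi_i$ are the azimuths of a pure phase. By the variational principle, the free energy per site drops by at least $bM^{-1}\sum_i|\mathbf s_i^\perp|\ge2cb$. Setting all $\varphi_i=0$ replaces each off-diagonal element of $-H$, in the occupation basis, by its modulus. This cannot raise the free energy, so the cusp persists for a uniform source.

We give three applications.

**(i) The pentakis dodecahedron.** Take $\gamma=2/3$ and $u=0$. By (7), the cubic array is a supersolid for large $J$ whenever

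$$
\frac{\sqrt{21}-3}{12}<\frac t{V_1}<\frac{\sqrt{19}-1}{12}.
$$

At $T=0$ and $W=2J$, its order parameters approach $m$ times the vectors (6) as $J\to\infty$. Meshes enriched on the icosahedral nodes alternate with meshes enriched on the dodecahedral nodes. These are the two supersolids that meet on the symmetry line of Ref. [7]. Outside the interval, one of the two orders tends to zero, so both endpoints are sharp in this limit.

**(ii) Lattices with equivalent sites.** For triangles in $d=3$, all sites are equivalent and have eight neighbors. Theorem 2 applies for every $V>4t>0$. By Sec. 2.3, it also applies to arrays of icosahedra or dodecahedra in suitable ranges of $V/t$.

**(iii) The simple cubic lattice.** Let the mesh be a ring of $M\ge6$ nodes, with $M$ divisible by three. Give first neighbors the couplings $(2t,2V)$ and second neighbors $(t,V)$, with $V=1>4t>0$. Then $\Omega=\sum_iw(\mathbf s_i,\mathbf s_{i+1},\mathbf s_{i+2})$ with $\gamma=1$. Repeating the optimal triangle minimizes every term, so $\Delta>0$ is independent of $M$.

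For $d=2$, the array is a simple cubic lattice of period $M$ in the third direction, with translation-invariant couplings of range two. Given Ref. [14], its pure ground states for large $J$ have a condensate and checkerboard order within the planes. The bounds are uniform in $M$.

## 4. Conclusions

We have proved supersolidity for hard-core bosons with short-range hopping and two-body repulsion, at zero and positive temperature. The supersolids that the DA predicts on the symmetry line of the PD model become true phases of an array, with limiting boundaries and order parameters known in closed form up to the factor $m$.

At the particle-hole symmetric point, inequivalent nodes are neither necessary nor sufficient for this mechanism. For uniform couplings, the deciding condition is the frustration inequality $K<\lambda|E|$.

The results have four limitations:

- They require strong coupling between meshes, with $W$ close to $2J$, and the threshold on $J$ is not explicit.
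- Outside the supersolid interval, we prove that one order vanishes as $J\to\infty$, not that it is zero at finite $J$.
- Uniform doping destroys the reflection positivity used in Appendix A and is not covered.
- The nearest-neighbor model on the triangular lattice is not covered either.

## Appendix A: Free-energy cost of a nonuniform profile

Let $\Lambda$ be a periodic cube of even side. We use Gaussian domination in the following form (Ref. [11], Lemma 4.1 and Theorem 4.2). Suppose that

$$
H=\sum_xD_x+\frac12\sum_{\langle xy\rangle}\Big[\sum_k(A^k_x-A^k_y)^2-\sum_l(B^l_x-B^l_y)^2\Big],
$$

where the one-site matrices are the same at every $x$, $D$ and $A^k$ are real symmetric, and $B^l$ are Hermitian and purely imaginary. Then subtracting arbitrary real, bond-dependent numbers from the differences $A_x^k-A_y^k$ cannot increase the partition function.

In (10), regard each mesh as one site. Rotate the spins of the odd meshes by $\pi$ about the first axis. Up to a constant, $H$ becomes

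$$
\varepsilon\sum_x\Omega(\mathbf S_x)+\frac12\sum_{\langle xy\rangle,i}\Big[(S^1_{xi}-S^1_{yi})^2+\kappa(S^3_{xi}-S^3_{yi})^2-(S^2_{xi}-S^2_{yi})^2\Big],
$$

while $\sigma^1$ and $\sigma^3$ become $S^1$ and $S^3$. The matrix $\Omega(\mathbf S)$ is real, so this has the required form.

Write $F[\rho]={\rm Tr}\,\rho H-\tau\mathcal S(\rho)$, where $\mathcal S$ is the von Neumann entropy, and let $F_\Lambda$ be the minimum of $F$. Fix $i$ and $\alpha\in\{1,3\}$, and put $\kappa_1=1$, $\kappa_3=\kappa$. Gaussian domination and the variational principle give, for any state $\rho$ and any real function $\phi$,

$$
F[\rho]-\kappa_\alpha\sum_{\langle xy\rangle}(\phi_x-\phi_y)\,{\rm Tr}\,\rho\,(\sigma^\alpha_{xi}-\sigma^\alpha_{yi})+\frac{\kappa_\alpha}2\sum_{\langle xy\rangle}(\phi_x-\phi_y)^2\ge F_\Lambda .
$$

We choose $\phi_x={\rm Tr}\,\rho\,\sigma^\alpha_{xi}$, which we call the profile of $\rho$. Since $\kappa_\alpha\ge1/2$,

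$$
\|\nabla\phi\|^2\equiv\sum_{\langle xy\rangle}(\phi_x-\phi_y)^2\le4\big(F[\rho]-F_\Lambda\big). \tag{A1}
$$

Gauge symmetry extends (A1) to $\alpha=2$, and continuity extends it to $\tau=0$. A single Heisenberg layer is the special case $M=1$, $\varepsilon=0$, $\kappa=1$.

## Appendix B: Fluctuations of the order parameters

Both (14) and (15) follow by making a measurement and applying (A1) to the states conditioned on its outcome. We drop the index $\alpha$ and use two standard inequalities.

First, for a mixture of $\mathcal N$ states,

$$
\sum_\xi p_\xi\,\mathcal S(\rho_\xi)\ge\mathcal S\Big(\sum_\xi p_\xi\rho_\xi\Big)-\ln\mathcal N. \tag{B1}
$$

Second, if $\phi_Q$ is the mean of $\phi$ on a cube $Q$ of side $\ell$ or $2\ell$, the Poincaré inequality reads

$$
\sum_{x\in Q}(\phi_x-\phi_Q)^2\le C\ell^2\|\nabla\phi\|_Q^2, \tag{B2}
$$

where only bonds inside $Q$ are counted. Below, $\mathbb E$ is the average with weights $p_\xi$, and $\phi^\xi$ is the profile of $\rho_\xi$ on layer $i$.

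**Proof of (14).** Take a large cube $\Lambda$ tiled by $N$ cubes $Q$ of side $2\ell$. Let $\rho$ be the restriction of $\omega$ to $\Lambda$. Since $\omega$ is an equilibrium state, $F[\rho]=F_\Lambda+o(|\Lambda|)$.

Let $B\subset Q$ be the corner cube of side $\ell$, and set $Y_Q=\bar\sigma_{Bi}-\bar\sigma_{Qi}$. These operators commute, and $\|Y_Q\|\le1$. For signs $\xi_Q=\pm1$, define

$$
X_\xi=\prod_Q\frac{\cos(Y_Q/2)+\xi_Q\sin(Y_Q/2)}{\sqrt2},\qquad p_\xi\rho_\xi=X_\xi\rho X_\xi .
$$

Since $X_\xi^2=\prod_Q\frac12(1+\xi_Q\sin Y_Q)$, the weights $p_\xi$ sum to one.

Expanding the products shows that $\rho'=\sum_\xi p_\xi\rho_\xi$ is the average of $U\rho U^\dagger$, where $U=\exp(\frac i2\sum_Q\pm Y_Q)$ and the signs are independent and uniform. Concavity of the entropy gives $\mathcal S(\rho')\ge\mathcal S(\rho)$.

The unitary $U$ rotates each spin of layer $i$ about a fixed axis, by an angle of mean zero and size at most $\ell^{-d}$. The first-order change of each term of $H$ averages to zero, and the remainder is at most $C\ell^{-2d}$. Only $C|\Lambda|$ terms are affected, so the energy rises by at most $CN\ell^{-d}$. From (A1) and (B1),

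$$
\mathbb E\|\nabla\phi^\xi\|^2\le CN(\ell^{-d}+\tau)+o(|\Lambda|). \tag{B3}
$$

On the other hand, $X_\xi$ commutes with $Y_Q$, so

$$
\mathbb E\big[\xi_Q(\phi^\xi_B-\phi^\xi_Q)\big]=\omega(Y_Q\sin Y_Q)\ge\tfrac12\omega(Y_Q^2).
$$

By (B2), $(\phi_B-\phi_Q)^2\le C\ell^{2-d}\|\nabla\phi\|^2_Q$. We apply the Schwarz inequality and average over the tiles, on all of which $\omega(Y_Q^2)$ is the same. Letting $\Lambda$ grow in (B3) yields

$$
\omega(Y_Q^2)^2\le C\ell^{2-d}(\ell^{-d}+\tau)\le C\ell^{-1}.
$$

The last step holds for $d\ge3$, and for $d=2$ with $\tau=0$.

In the seminorm $\omega(\,\cdot^{\,2})^{1/2}$, doubling the side therefore changes the block average by at most $C\ell^{-1/4}$. By ergodicity, the block averages converge to $s_i$ in this seminorm. Summing over the sides $\ell,2\ell,4\ell,\dots$ and squaring gives (14).

**Proof of (15).** Now measure $2\sigma_{xj}$ projectively at every $x\in\Lambda$, with outcomes $\xi_x=\pm1$. Let $\rho_\xi$ be the conditional state of layer $i$ alone.

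The measurement acts on another layer, so $\sum_\xi p_\xi\rho_\xi$ is exactly the original state of layer $i$. Its mean Heisenberg energy is unchanged. We apply (B1), together with (A1) for a single Heisenberg layer at temperature $\tau_*$:

$$
\mathbb E\|\nabla\phi^\xi\|^2\le4|\Lambda|(y_i+\tau_*\ln2)+o(|\Lambda|). \tag{B4}
$$

The difference inside the modulus in (15) equals

$$
\frac1{|B|}\sum_{x\in B}\omega\big(\sigma_{xj}(\sigma_{xi}-\bar\sigma_{Bi})\big)=\frac1{2|B|}\,\mathbb E\sum_{x\in B}\xi_x(\phi^\xi_x-\phi^\xi_B).
$$

By the Schwarz inequality and (B2), its square is at most $C\ell^2|B|^{-1}\,\mathbb E\|\nabla\phi^\xi\|_B^2$. The difference is the same for all translates of $B$ that tile $\Lambda$. Averaging over them, using (B4), and letting $\Lambda$ grow proves (15).
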